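# Absorbing states for arbitrary $E_0$-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $E_0$-semigroup of proper endomorphisms of $\mathcal B(H)$, whatever its type, has a cocycle perturbation which has an absorbing state and is minimal over the support of that state. For the CAR/CCR flows every infinite eigenvalue list is obtained in this way, which proves a conjecture of Arveson. This property characterizes those flows up to cocycle conjugacy. If minimality is not required, all lists are obtained precisely when the semigroup is spatial of positive index. In general the possible rates of decay of the lists are determined by Hankel operators on the product system, and no list is possible for all $E_0$-semigroups.

## Introduction

Let $\alpha$ be an $E_0$-semigroup acting on $\mathcal B(H)$. Throughout, Hilbert spaces are separable and $\alpha$ does not consist of automorphisms. A normal state $\omega$ is *absorbing* for a cocycle perturbation $\beta$ of $\alpha$ if $\|\rho\circ\beta_t-\omega\|\to0$ as $t\to\infty$ for all normal states $\rho$. In that case $\beta$ is pure [1, Proposition 1.9]. One calls $\beta$ *minimal* over the support projection $p$ of $\omega$ if $H$ is the closed span of the vectors
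$$\beta_{t_1}(a_1)\cdots\beta_{t_n}(a_n)\xi,\qquad t_i\ge0,\quad a_i\in p\mathcal B(H)p,\quad \xi\in pH. \tag{0.1}$$

By a *list* we mean a sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$ with sum $1$. Its length, finite or infinite, is the number of nonzero terms. A list *occurs* for $\alpha$ if it is the eigenvalue list of the density operator of an absorbing state of some cocycle perturbation of $\alpha$. It *occurs minimally* if the perturbation can be taken minimal over the support of that state. Both notions are invariant under cocycle conjugacy.

Arveson [1, Theorem A] proved that all finite lists occur for the CAR/CCR flows. He also proved that a list of finite length $r\ge2$ occurs minimally exactly for the semigroups cocycle conjugate to a CAR/CCR flow of index at most $r^2-1$. He later conjectured that infinite lists occur for these flows as well [3, Introduction and §3]. We remove both the restriction on the list and the restriction on the semigroup.

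**Theorem A.** *Let $\alpha$ be any $E_0$-semigroup as above.*

1. *Some list occurs minimally for $\alpha$. In particular, $\alpha$ has a pure cocycle perturbation with a normal invariant state.*
2. *Every infinite list occurs minimally for $\alpha$ iff $\alpha$ is cocycle conjugate to a CAR/CCR flow of some index $n$, $1\le n\le\infty$.*
3. *The following are equivalent: every list occurs; every infinite list occurs; some finite list of length at least $2$ occurs; $\alpha$ is spatial and has positive index. The list $(1,0,\dots)$ occurs iff $\alpha$ is spatial.*

One would like to prescribe the list in (1), at least when it decays slowly enough. The next result says what can be prescribed and shows that this hope fails. Let $E$ be the product system of $\alpha$. For a square integrable section $f\in L^2(E)$, let $s_1(f)\ge s_2(f)\ge\cdots$ be the Schmidt coefficients of the Hankel kernel
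$$\Gamma f\in L^2(E)\otimes L^2(E),\qquad (\Gamma f)(s,t)=e^{-s}f(s+t). \tag{0.2}$$

**Theorem B.** *Let $(\mu_j)$ be a list.*

1. *Some list with $\lambda_j=O(\mu_j)$ occurs for $\alpha$ iff $s_j(f)^2=O(\mu_j)$ for some nonzero $f\in L^2(E)$.*
2. *There is an $E_0$-semigroup of type III for which no list with $\lambda_j=O(\mu_j)$ occurs.*
3. *There is an $E_0$-semigroup of type III for which every list that occurs is infinite and satisfies $\inf_j\lambda_{j+1}/\lambda_j>0$.*

*Remarks.* Lists violating the last condition can decay arbitrarily slowly, so occurrence is not a matter of decay alone. We do not enumerate the infinite lists that occur for each individual semigroup of type $\mathrm{II}_0$ or III.

It is known that spatial semigroups have perturbations with an absorbing vector state [12], but these are never minimal over its support. Markov semigroups attached to arbitrary product systems were constructed by Floricel and Skeide (see [13]). We know of no earlier construction of normal invariant states in that generality. Purity alone does not provide them [14]. The sources of the methods are indicated where they are used.

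## 1. Modules and dilations

Recall that $E_t=\{T\in\mathcal B(H):\alpha_t(x)T=Tx\text{ for all }x\}$, and that multiplication identifies $E_s\otimes E_t$ with $E_{s+t}$. A *subsystem* is a family of closed subspaces $G_t\subseteq E_t$ with $G_s\otimes G_t=G_{s+t}$. For a vector $\eta$, we write $\eta^*$ for the functional $\langle\,\cdot\,,\eta\rangle$. We use four known results.

**(a)** Two $E_0$-semigroups are cocycle conjugate iff their product systems are isomorphic. A measurable associative family of unitaries $E_t\otimes H'\to H'$ defines an $E_0$-semigroup on $\mathcal B(H')$ with product system $E$ [4].

**(b)** Products of units span a subsystem $E^I$. It is zero if $\alpha$ is not spatial, and one-dimensional if $\alpha$ is spatial of index $0$. Otherwise it is isomorphic to the product system of a CAR/CCR flow, and so contains that of the flow of index $1$ [4].

**(c)** A bounded generator of a unital CP semigroup can be written
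$$L(x)=\sum_{m=1}^n v_m^*xv_m+k^*x+xk,\qquad 0\le n\le\infty,$$
where no nontrivial $\ell^2$-combination of the $v_m$ is scalar. For any such expression with $n\geq1$, the minimal dilation is cocycle conjugate to the CAR/CCR flow of index $n$ [2]. For $n=0$ the semigroup consists of automorphisms.

**(d)** If normal states of $\mathcal B(K)$ converge pointwise to a normal state, they converge in norm [1, Proposition 1.6].

**Definition 1.1.** A *module* over $E$ is a nonzero Hilbert space $K$ with a measurable family of operators $V_t:K\to E_t\otimes K$ such that
$$V_0=\mathbf 1,\qquad V_{s+t}=(\mathbf 1\otimes V_t)V_s,\qquad \|V_t\|\le e^{ct}\ \text{ for some }c,$$
and such that the semigroup $P_t(x)=V_t^*(\mathbf 1\otimes x)V_t$ on $\mathcal B(K)$ is weak\*-continuous in $t\ge0$.

For example, a cocycle perturbation $\beta$ of $\alpha$ gives a unitary module $(H,W)$ with $P=\beta$. Here $W_t^*(T\otimes\xi)=U_tT\xi$, where $U$ is the cocycle.

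A closed subspace $M\subseteq K$ is *invariant* if $V_tM\subseteq E_t\otimes M$ for all $t$. If a positive normal functional $\tau$ satisfies $\tau\circ P_t\le C_t\tau$, its support is invariant. The *coefficients* of $V$ are the vectors $(\mathbf 1\otimes\eta^*)V_t\xi\in E_t$. Their products span the smallest subsystem $G=G(V)$ with $V_tK\subseteq G_t\otimes K$ for all $t$.

For $k\in\mathcal B(K)$ we define a perturbed module by the Dyson series
$$V^k_t=V_t+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}(\mathbf 1\otimes V_{t-s_n}k)\cdots(\mathbf 1\otimes V_{s_2-s_1}k)V_{s_1}\,ds. \tag{1.2}$$
The usual manipulations of such series give the semigroup law, the identity $(V^k)^b=V^{k+b}$, and
$$V_t^k=V_t+\int_0^t(\mathbf 1\otimes V_rk)V^k_{t-r}\,dr,\qquad \|V^k_t-V_t\|\le e^{ct}(e^{t\|k\|}-1). \tag{1.3}$$
The last estimate shows that the associated semigroup $P^k$ is continuous. By (1.2), $G(V^k)\subseteq G(V)$, and perturbing back by $-k$ gives equality.

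The construction in the next proof is that of [5], [6].

**Proposition 1.4.** *If $(K,V)$ is an isometric module, then $G(V)$ is the product system of the minimal dilation of $P$.*

*A list occurs for $\alpha$ iff it is the list of a normal state $\omega$ of $\mathcal B(K)$, for some isometric module $(K,V)$ such that*
$$P_t(x)\to\omega(x)\mathbf 1\quad\text{weak* as }t\to\infty,\qquad x\in\mathcal B(K). \tag{1.5}$$
*It occurs minimally iff one can also arrange that the restriction $V^0$ of $V$ to the support of $\omega$ satisfies $G(V^0)=E$.*

*Proof.* Let $H'$ be the inductive limit of the spaces $E_s\otimes K$ under the isometries $\mathbf 1\otimes V_t$. Concatenation gives unitaries $E_t\otimes H'\to H'$. By (a) these define an $E_0$-semigroup $\beta$ cocycle conjugate to $\alpha$. Its unitary module restricts to $V$ on $K\subseteq H'$. If $p$ is the projection onto $K$, then $\beta_t(p)\uparrow\mathbf 1$.

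Put $G=G(V)$, and let $H_+$ be the closure of the increasing union of the spaces $G_t\otimes K$. This space is invariant under $\beta_t(a)$ whenever $a=pap$. On the other hand, for $\xi,\xi',\eta\in K$ and $T\in E_s$,
$$\beta_{s+t}(\xi'\eta^*)(T\otimes\xi)=T\otimes(\mathbf 1\otimes\eta^*)V_t\xi\otimes\xi'.$$
By induction, $H_+$ is the closed span of the vectors (0.1), so it carries the minimal dilation. Since $H_+=G_t\otimes H_+$, that dilation has product system $G$. Moreover $H_+=H'$ iff $G=E$. This argument applies to any $E_0$-semigroup $\beta$ and increasing projection $p$ with $\beta_t(p)\uparrow\mathbf 1$.

Assume (1.5). Then $\omega$ is invariant, so we may restrict to its support and assume it faithful. For $T,T'\in E_s$ and $\xi,\eta\in K$,
$$\langle\beta_{s+t}(x)(T\otimes\xi),T'\otimes\eta\rangle=\langle T,T'\rangle\langle P_t(pxp)\xi,\eta\rangle .$$
Hence $\beta_t(x)\to\omega(pxp)\mathbf 1$, and by (d) the state $x\mapsto\omega(pxp)$ is absorbing.

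Conversely, given a perturbation $\beta$ with an absorbing state of support $p$, restrict its unitary module to $pH$. This restriction satisfies (1.5), and $\beta_t(p)\uparrow\mathbf 1$. In both directions the assertion about minimality follows from the second paragraph. ∎

**Corollary 1.6.** *If $(K,V)$ is a finite-dimensional module, then $G(V)\subseteq E^I$.*

*Proof.* Let $L$ generate $P$, and put $k=-L(\mathbf 1)/2$. By (1.2),
$$P^k_t(\mathbf 1)=P_t(\mathbf 1)+2\operatorname{Re}\int_0^tP_s(P_{t-s}(\mathbf 1)k)\,ds+O(t^2)=\mathbf 1+o(t).$$
Thus the generator of $P^k$ annihilates $\mathbf 1$, and $V^k$ is isometric. By (c) and Proposition 1.4, $G(V)=G(V^k)$ is spanned by products of units. ∎

## 2. Existence of absorbing states

We first show that a large rank-one perturbation creates a spectral gap. As in the quantum Zeno effect, the perturbation holds the system near a single vector. Only continuity at $t=0$ is used, so no units are needed.

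**Theorem 2.1.** *Let $(K,V)$ be a module with $\|V_t\|\le1$, let $\xi\in K$ be a unit vector, and put $p=\xi\xi^*$. For every sufficiently large $R$ there is an open neighborhood $\mathcal U$ of $Rp$ in $\mathcal B(K)$ with the following property. For each $k\in\mathcal U$ there are $\gamma_k\in\mathbb R$, an operator $h_k\ge0$ and a normal state $\sigma_k$, with $\sigma_k(h_k)=1$, such that*
$$\lim_{t\to\infty}\|e^{-\gamma_kt}P^k_t-\sigma_k(\cdot)h_k\|=0. \tag{2.2}$$
*The maps $k\mapsto h_k$ and $k\mapsto\sigma_k$ are locally Lipschitz, and $\gamma_{Rp}\ge R$.*

*Proof.* Put $t_0=6/R$ and consider the contraction $A=e^{-6}V^{Rp}_{t_0}$. By continuity of $P$, as $R\to\infty$ we have $\|V_{t_0}\xi\|\to1$ and
$$\epsilon=\sup_{t\le t_0}\|(\mathbf 1\otimes p^\perp)V_t\xi\|\to0.$$

Consider the $n$th integrand in (1.2), with $k=p$ and $t=t_0$. Multiplied on the left by $\mathbf 1\otimes p^\perp$, it has norm at most $\epsilon$. Applied to $\xi$, it differs from $V_{t_0}\xi$ by at most $n\epsilon$, as one sees by deleting the $n$ projections one at a time, starting from the right. Summing the series gives
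$$\|(\mathbf 1\otimes p^\perp)A\|\le e^{-6}+\epsilon,\qquad \|A\xi-V_{t_0}\xi\|\le6\epsilon.$$
So for large $R$ the first norm is at most $1/100$, and $\theta=\|(\mathbf 1\otimes p)A\xi\|^2\ge 99/100$.

The map
$$\Pi(x)=\theta^{-1}A^*(\mathbf 1\otimes pxp)A=\theta^{-1}\langle x\xi,\xi\rangle A^*(\mathbf 1\otimes p)A$$
is a rank-one idempotent of norm at most $2$. Writing $\Phi_k=e^{-12}P^k_{t_0}$, we have
$$\|\Phi_{Rp}-\Pi\|\le\|\Phi_{Rp}-\theta\Pi\|+(1-\theta)\|\Pi\|\le 4/100 .$$
Let $\mathcal U$ be the open set of $k$ with $\|\Phi_k-\Pi\|<1/20$.

Outside the open discs of radius $1/4$ about $0$ and $1$, the resolvent $\Pi/(z-1)+(\mathrm{id}-\Pi)/z$ has norm at most $20$. Hence for $k\in\mathcal U$ the spectrum of $\Phi_k$ lies in these discs, and the second disc contains exactly one eigenvalue $z_k$, which is algebraically simple. Its Riesz projection $\Pi_k$ is locally Lipschitz in $k$, and $z_k^{-n}\Phi_k^n\to\Pi_k$ in norm.

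Choose a state $\rho$ and $x\ge0$ with $\rho(\Pi_kx)\ne0$. Then $z_k=\lim_n\rho(\Phi_k^{n+1}x)/\rho(\Phi_k^nx)$ is positive. So $\Pi_k$ is a positive normal idempotent of rank one. It therefore equals $\sigma_k(\cdot)h_k$, where $h_k=\Pi_k(\mathbf 1)$ and $\sigma_k$ is a normal state with $\sigma_k(h_k)=1$. Both are locally Lipschitz in $k$.

Since $P^k_t$ commutes with $\Pi_k$, there is a real $\gamma_k$ with
$$P_t^k(h_k)=e^{\gamma_kt}h_k,\qquad \sigma_k\circ P_t^k=e^{\gamma_kt}\sigma_k. \tag{2.3}$$
Now (2.2) follows from convergence along the multiples of $t_0$. Finally, $e^{\gamma_kt_0}=e^{12}z_k\ge e^6$, so $\gamma_k\ge R$. ∎

We use the same letter for $\sigma_k$ and its density operator. The following normalization is Doob's transform, familiar from the Perron–Frobenius theory of positive maps [7].

**Corollary 2.4.** *For $k\in\mathcal U$, the list of $h_k^{1/2}\sigma_kh_k^{1/2}$ occurs for $\alpha$. It occurs minimally if $E$ equals the subsystem $G^k$ spanned by products of the vectors*
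$$(\mathbf 1\otimes(h_k\zeta)^*)V^k_t\sigma_k\eta,\qquad \zeta,\eta\in K,\quad t>0. \tag{2.5}$$

*Proof.* Let $a=h_k^{1/2}$. By (2.3), the formula
$$V'_ta\eta=e^{-\gamma_kt/2}(\mathbf 1\otimes a)V^k_t\eta$$
defines an isometric module on $\overline{aK}$. Its semigroup satisfies
$$aP'_t(x)a=e^{-\gamma_kt}P^k_t(axa)\longrightarrow\sigma_k(axa)a^2 .$$
Thus (1.5) holds for the state with density $a\sigma_ka$, whose support is $\overline{a\sigma_kK}$. Since $\overline{aK}=\overline{h_kK}$, the coefficients of $V'$ on this support have the same closed span in $E_t$ as the vectors (2.5). Apply Proposition 1.4. ∎

## 3. Minimality

We apply Section 2 to the unitary module $(H,W)$ of $\alpha$ itself. Each $W^k_t$ is invertible. This follows from (1.3) for small $t$, and then from the semigroup law for all $t$.

**Theorem 3.1.** *For the module $(H,W)$, one has $G^k=E$ for a residual set of $k\in\mathcal U$.*

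*Proof.* The vectors (2.5) are continuous in $k$. So for $y\in E_1$ the function $k\mapsto\operatorname{dist}(y,G^k_1)$ is an infimum of continuous functions, and hence is upper semicontinuous. By Baire's theorem and the separability of $E_1$, there is a residual set of points at which all of these functions are continuous. Fix such a point $k$, and suppose that $G^k\ne E$.

Write $V=W^k$, and drop the index $k$ from $G^k,h_k,\sigma_k$. Let $q_t$ be the projection of $E_t$ onto $G_t$, and put $r_t=\mathbf 1-q_t$. If $G_t=E_t$ for one $t>0$, the same holds for all smaller $t$, and then for all $t$. Hence $r_t\neq0$ for all $t>0$.

By (2.3), the spaces $M=\overline{\sigma H}$ and $N=\ker h$ are invariant under $V$. By the definition of $G$,
$$(r_t\otimes\mathbf 1)V_tM\subseteq E_t\otimes N. \tag{3.2}$$
Since $\sigma(P^k_{1/2}(h))>0$, there are vectors $\eta=\sigma\eta_0$ and $\zeta=h\zeta_0$ for which
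$$c(t)=(\mathbf 1\otimes\zeta^*)V_t\eta\in G_t$$
is nonzero at $t=1/2$. In particular $\eta\notin N$. The function $\|c(t)\|^2=\langle P^k_t(\zeta\zeta^*)\eta,\eta\rangle$ is continuous. For $0<s<1$ define $J_s:E_1\to E_2$ by
$$J_se=(r_1\otimes r_1)\big(c(s)\otimes e\otimes c(1-s)\big)=c(s)\otimes(r_{1-s}\otimes r_s)e\otimes c(1-s).$$
Then $J_s\ne0$ for $s$ near $1/2$. We claim that
$$\int_0^1J_se\,ds=0,\qquad e\in E_1. \tag{3.3}$$

Fix $e$, and put $b=\chi\zeta^*$, where $\chi=V_1^{-1}(e\otimes\eta)$. For small $\epsilon>0$, denote the objects belonging to $k+\epsilon b$ by $V^\epsilon,P^\epsilon,h_\epsilon,\sigma_\epsilon,G^\epsilon$. We need two facts about their supports.

First, $M_1=V_1^{-1}(E_1\otimes M)$ contains $M$. It is invariant under $V$, because $(\mathbf 1\otimes V_1)V_t=(\mathbf 1\otimes V_t)V_1$. It contains the range of $b$, so it is also invariant under $V^\epsilon$. If $x$ is the projection onto $M_1^\perp$, it follows that $\langle P_t^\epsilon(x)\eta,\eta\rangle=0$. By (2.2), $\sigma_\epsilon(x)\langle h_\epsilon\eta,\eta\rangle=0$. The second factor is positive for small $\epsilon$, so $\sigma_\epsilon H\subseteq M_1$.

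Second, $bN=0$, so $V^\epsilon$ agrees with $V$ on $N$. Thus $\langle P^\epsilon_t(h)\nu,\nu\rangle=0$ for $\nu\in N$. By (2.2), $\sigma_\epsilon(h)\langle h_\epsilon\nu,\nu\rangle=0$. The first factor is positive for small $\epsilon$, so $h_\epsilon N=0$.

Now let $\eta_\epsilon=\sigma_\epsilon\eta_0\in M_1$ and $\zeta_\epsilon=h_\epsilon\zeta_0\in N^\perp$, and consider
$$y_\epsilon=(\mathbf 1\otimes\zeta_\epsilon^*)V^\epsilon_2\eta_\epsilon\in G_1^\epsilon\otimes G_1^\epsilon .$$
By Lipschitz continuity, $y_\epsilon=c(2)+O(\epsilon)$. Let $u,v\in E_1\ominus G_1$. The vector $(u^*\otimes\mathbf 1)y_\epsilon$ lies in $G^\epsilon_1$ and is $O(\epsilon)$. By the choice of $k$, the projection of $v$ onto $G^\epsilon_1$ tends to $0$. Therefore
$$\langle y_\epsilon,u\otimes v\rangle=o(\epsilon). \tag{3.4}$$

On the other hand, expand $V_2^\epsilon$ about $V_2$ by (1.2). Since $V_1\eta_\epsilon\in E_1\otimes M$ and $\zeta_\epsilon\perp N$, (3.2) shows that the term $V_2$ contributes nothing to $(r_1\otimes r_1)y_\epsilon$. Hence
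$$\lim_{\epsilon\to0}\epsilon^{-1}(r_1\otimes r_1)y_\epsilon=\int_0^2(r_1\otimes r_1)\big(c(s)\otimes(\mathbf 1\otimes\zeta^*)V_{2-s}\chi\big)\,ds.$$
For $s>1$ the integrand vanishes, because $c(s)\in G_1\otimes G_{s-1}$. For $s<1$ it equals $J_se$, because $V_{2-s}\chi=e\otimes V_{1-s}\eta$. Comparison with (3.4) proves (3.3).

To rule out the cancellation in (3.3), consider the self-adjoint operator
$$X=\int_0^1q_t\otimes\mathbf 1_{E_{1-t}}\,dt$$
on $E_1$. It measures the position of the first point of Liebscher's random set for $G$ [11], though we need only the formula. For $t\le s$ we have $(q_t\otimes\mathbf 1)J_s=J_s$. For $s<t\le1$ we have $(q_t\otimes\mathbf 1)J_s=J_s(q_{t-s}\otimes\mathbf 1)$. Also $J_s(q_t\otimes\mathbf 1)=0$ for $1-s\le t\le1$. Integrating in $t$ gives
$$(X\otimes\mathbf 1)J_s=J_s(X+s).$$
Consequently $(e^{iwX}\otimes\mathbf 1)J_se^{-iwX}=e^{iws}J_s$ for all real $w$. Together with (3.3), this gives $\int_0^1e^{iws}J_s\,ds=0$ for all $w$. By uniqueness of Fourier transforms and separability, $J_s=0$ for almost every $s$. This is a contradiction. ∎

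## 4. Prescribed infinite lists

The method of [1, §3] divides by differences of eigenvalues, and the proof of purity there uses finite dimensionality. We avoid both by choosing a symmetric generator. The factor $\Omega^{-1/2}$ below is taken from [1, Corollary 3.16]. The symmetry is KMS symmetry, whose generators are described by Fagnola and Umanità [8].

**Theorem 4.1.** *Every infinite list occurs minimally for the CAR/CCR flow of index $n$, for each $n=1,2,\dots,\infty$.*

*Proof.* Let $K=\ell^2$, with basis $\xi_1,\xi_2,\dots$, and let $\omega$ be the state with density $\Omega=\operatorname{diag}(\lambda_j)$. Define self-adjoint operators
$$b_1=\sum_{j\ge1}2^{-j}\lambda_{j+1}(\xi_j\xi_{j+1}^*+\xi_{j+1}\xi_j^*),\qquad b_m=2^{-m}\lambda_m\xi_m\xi_m^*\quad(2\le m\le n).$$
The entries of the matrices $v_m=b_m\Omega^{-1/2}$ are absolutely summable, jointly in $m$. So are the entries of the real symmetric matrix $D=\sum_m v_m^*v_m$. Thus
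$$k_{ij}=-\frac{\sqrt{\lambda_i}}{\sqrt{\lambda_i}+\sqrt{\lambda_j}}\,D_{ij}$$
defines a bounded operator $k$. We have $k+k^*=-D$, and $\kappa=k\Omega^{1/2}$ is self-adjoint. Let $P$ be the unital CP semigroup with generator
$$L(x)=\sum_mv_m^*xv_m+k^*x+xk.$$

No nontrivial $\ell^2$-combination of the $v_m$ is scalar, as one sees by inspecting the $(1,2)$ entry, the $(1,1)$ entry, and then the other diagonal entries. By (c) and Proposition 1.4, it remains to prove (1.5).

The formula
$$\Omega^{1/2}L(x)\Omega^{1/2}=\sum_mb_mxb_m+\kappa x\Omega^{1/2}+\Omega^{1/2}x\kappa$$
shows that $L$, and hence $P_t$, is symmetric for the inner product $[x,y]=\operatorname{trace}(y^*\Omega^{1/2}x\Omega^{1/2})$. Since $\omega(x)=[x,\mathbf 1]$, the state $\omega$ is invariant.

The function $\phi(t)=[P_tx,x]$ is bounded, and $\phi''(t)=[P_{t/2}Lx,P_{t/2}Lx]\ge0$. So $\phi$ has a limit at infinity, and
$$[P_tx-P_sx,\,P_tx-P_sx]=\phi(2t)+\phi(2s)-2\phi(s+t)\to0\qquad(s,t\to\infty).$$
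Thus every matrix entry of $P_t(x)$ converges. Hence $P_t(x)$ converges weak\* to a fixed point $y$ of $P$ with $\omega(y)=\omega(x)$. Because there is a faithful normal invariant state, the fixed points form a von Neumann algebra commuting with $v_1$ [1, Proposition 4.3]. It is therefore enough to show that a projection $e$ commuting with $v_1$ is trivial.

The matrix $T=\Omega^{-1/4}b_1\Omega^{-1/4}$ is compact and self-adjoint, and $v_1\Omega^{1/4}=\Omega^{1/4}T$. Let $(\varphi_l)$ be an orthonormal eigenbasis for $T$. Each $\Omega^{1/4}\varphi_l$ is an eigenvector of $v_1$. Since $v_1$ is tridiagonal with nonzero superdiagonal entries, its eigenspaces are one-dimensional. So each $\Omega^{1/4}\varphi_l$ lies in $eK$ or in $e^\perp K$.

It follows that $e\Omega^{1/4}=\Omega^{1/4}e'$ for a projection $e'$ commuting with $T$. Then $\Omega^{1/2}e'=\Omega^{1/4}e\Omega^{1/4}$ is self-adjoint, so $e'$ commutes with $\Omega$. Therefore $e=e'$ commutes with both $\Omega$ and $T$.

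Let $r$ be the multiplicity of $\lambda_1$, and let $Q$ be the corresponding spectral projection of $\Omega$. Then $e$ commutes with $Q^\perp TQ$, which is a nonzero multiple of $\xi_{r+1}\xi_r^*$. Replacing $e$ by $e^\perp$ if necessary, we get $e\xi_r=\xi_r$. The vector $\xi_r$ is cyclic for $QTQ$ on $QK$, so $e\xi_1=\xi_1$. Since $\xi_1$ is cyclic for $T$, we conclude that $e=\mathbf 1$. ∎

## 5. Hankel operators and rates of decay

The space $L^2(E)$ is a contractive module under $(S_tf)(u)=f(t+u)\in E_t\otimes E_u$. Its semigroup $\Theta_t(x)=S_t^*(\mathbf 1\otimes x)S_t$ is the continuous semigroup of endomorphisms attached to the regular representation of $E$ [4]. By (0.2), the numbers $s_j(f)^2$ are the eigenvalues of the density of the positive functional
$$\tau_f(x)=\langle(\mathbf 1\otimes x)\Gamma f,\Gamma f\rangle=\int_0^\infty e^{-2s}\langle\Theta_s(x)f,f\rangle\,ds. \tag{5.1}$$

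**Lemma 5.2.** *Let $(K,V)$ be an isometric module with a faithful invariant state $\omega$ of density $\sum_j\lambda_j\xi_j\xi_j^*$, the $\xi_j$ being orthonormal. Then the sections $f_{il}(t)=e^{-t}(\mathbf 1\otimes\xi_l^*)V_t\xi_i$ satisfy $s_j(f_{il})^2\le\lambda_j/\lambda_i$ for all $j$.*

*Proof.* Define a contraction $C:K\to L^2(E)$ by $(C\xi)(t)=e^{-t}(\mathbf 1\otimes\xi_l^*)V_t\xi$. Then $S_sC=e^{-s}(\mathbf 1\otimes C)V_s$. Hence for $x\ge0$,
$$\tau_{f_{il}}(x)=\int_0^\infty e^{-4s}\langle P_s(C^*xC)\xi_i,\xi_i\rangle\,ds\le\lambda_i^{-1}\omega(C^*xC).$$
The min-max principle finishes the proof. ∎

There is a converse.

**Proposition 5.3.** *For every nonzero $f\in L^2(E)$, some list with $\lambda_j=O(s_j(f)^2)$ occurs for $\alpha$.*

*Proof.* Normalize $f$, and apply Theorem 2.1 to $(L^2(E),S)$ with $\xi=f$ and $k=Rff^*$, where $R>2$ is large. Then $\gamma=\gamma_k>2$, and $\|S_t^k\|=O(e^{\gamma t/2})$ by (2.2). Fix $\eta$ with $h_k\eta\ne0$. For $x\ge0$, (1.3) and the Schwarz inequality give, as $t\to\infty$,
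$$
\begin{aligned}
e^{-\gamma t/2}\|(\mathbf 1\otimes x^{1/2})S^k_t\eta\|
&\le o(1)+C_1\int_0^te^{-\gamma r/2}\|(\mathbf 1\otimes x^{1/2})S_rf\|\,dr\\
&\le o(1)+C_2\,\tau_f(x)^{1/2},
\end{aligned}
$$
with constants independent of $x$ and $t$. The square of the left side tends to $\sigma_k(x)\langle h_k\eta,\eta\rangle$. So $\sigma_k\le C_3\tau_f$, and the list in Corollary 2.4 satisfies $\lambda_j\le C_3\|h_k\|s_j(f)^2$. ∎

The next lemma is an analogue of Kronecker's theorem on Hankel operators of finite rank.

**Lemma 5.4.** *If $s_j(f)=0$ for some $j$, then $f\in L^2(E^I)$.*

*Proof.* Assume $f\neq0$. The support $K$ of $\tau_f$ is finite-dimensional. It is invariant, since $\tau_f\circ\Theta_t\le e^{2t}\tau_f$. If $x$ is the projection onto $K^\perp$, the continuous nonnegative integrand in (5.1) vanishes identically. Taking $s=0$ shows that $f\in K$. By Corollary 1.6, $S_sf\in E^I_s\otimes K$ for every $s>0$.

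Let $Q_s$ be the projection of $H$ onto the closed span of $E^I_sH$, and regard $f(t)$ as an operator on $H$. For almost every $t$ we have $Q_sf(t)=f(t)$ for all rational $s\in(0,t)$. The family $Q_s$ is decreasing, so it is strongly continuous outside a countable set. Thus $Q_tf(t)=f(t)$, that is, $f(t)\in E^I_t$, for almost every $t$. ∎

We can now extend the converse part of [1, Theorem A] to rapidly decaying lists.

**Theorem 5.5.** *For every $\alpha$ there are numbers $\delta_j>0$ with the following property. Suppose that a list occurs for $\alpha$ and satisfies $\lambda_j\le\delta_j$ for infinitely many $j$. Then $\alpha$ is spatial. If the list has length at least $2$, the index of $\alpha$ is positive. If the list occurs minimally, $\alpha$ is cocycle conjugate to a CAR/CCR flow.*

*Proof.* Regard $\Gamma f$ as a Hilbert–Schmidt operator, depending boundedly and linearly on $f$. Its $j$th singular value is the supremum of the $j$th singular values of its finite-dimensional compressions. So $s_j$ is weakly lower semicontinuous on $L^2(E)$.

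The open set $L^2(E)\setminus L^2(E^I)$ is a countable union of closed balls $B_1,B_2,\dots$. (If it is empty, take $\delta_j=1$.) Each ball is weakly compact, so $s_j$ attains its minimum there. That minimum is positive by Lemma 5.4. Set
$$\delta_j=\frac1j\,\min_{n\le j}\ \min_{f\in B_n}s_j(f)^2 .$$
Then $s_j(f)^2/\delta_j\to\infty$ for every $f\notin L^2(E^I)$.

Realize the given list by a module as in Proposition 1.4, with $\omega$ faithful. By Lemma 5.2, all the sections $f_{il}$ lie in $L^2(E^I)$. So $V_tK\subseteq E^I_t\otimes K$ for almost every $t$. The set of such $t$ is closed under addition, and hence contains $(0,\infty)$. Thus
$$0\ne G(V)\subseteq E^I,$$
and $\alpha$ is spatial. In the minimal case $E=G(V)=E^I$, and (a) and (b) give the last assertion.

If the index is $0$, then $V_t\xi=u_t\otimes v_t\xi$ for a unit vector $u_t$ and an isometry $v_t$ of $K$. Composition with $P_t$ then preserves pure states. By (1.5) and (d), $\omega$ is a norm limit of pure normal states. So $\omega$ is pure, and the list has length $1$. ∎

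## 6. Infinite tensor products

In this section we construct semigroups which force prescribed ratios into every list that occurs. Infinite products were suggested as a source of type III systems by Liebscher [11], and Floricel [10] has carried this out for random sets. Our factors are instead the semigroups of [1], run at high speed. The maps $J_t$ below come from the theory of finitely correlated states [9].

**Theorem 6.1.** *Let $0<\theta_i<1$, and let $N_i$ be positive integers with $\sum_iN_i\theta_i<\infty$. There is an $E_0$-semigroup $\alpha$ with the following property. If $(\lambda_j)$ occurs for $\alpha$ and $\epsilon>0$, then for all large $i$ there are at least $N_i$ indices $j$ with*
$$|\lambda_j-\theta_i\lambda_1|\le\epsilon\,\theta_i\lambda_1 .$$

*Proof.* **The factors.** By [1, Theorem A] there is an $E_0$-semigroup $\beta^i$ on $\mathcal B(H_i)$ with an absorbing state $\omega_i$ whose nonzero eigenvalues are
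$$\nu_0=(1+N_i\theta_i)^{-1},\qquad \nu_1=\dots=\nu_{N_i}=\theta_i\nu_0.$$
We often suppress the index $i$. Let $E^i$ be the product system of $\beta^i$. Let $(K,V)$ be the isometric module on the support of $\omega_i$, with orthonormal eigenbasis $\xi_0,\dots,\xi_N$. Put
$$\psi=\sum_b\nu_b^{1/2}\xi_b\otimes\xi_b,\qquad J_t(\xi\otimes\xi_b)=\nu_b^{-1/2}(\mathbf 1\otimes\xi_b^*)V_t\xi .$$
By (1.5), the operators $J_t:K\otimes K\to E^i_t$ satisfy $J_t^*J_t\to\mathbf 1$ as $t\to\infty$. Iterating the identity $V_t\xi=(J_t\otimes\mathbf 1)(\xi\otimes\psi)$ gives
$$V_{mt}\xi=(J_t^{\otimes m}\otimes\mathbf 1)(\xi\otimes\psi^{\otimes m}). \tag{6.2}$$

Choose $m=m_i$ with $(m-1)\theta_i\ge i$. After replacing $\beta^i_t$ by $\beta^i_{ct}$ with $c$ large, there is an isometry $I:K\otimes K\to E^i_{1/m}$ with
$$\|I^{\otimes m}-J_{1/m}^{\otimes m}\|\le1/i.$$
Write $E^i_1=(E^i_{1/m})^{\otimes m}$. For $1\le a\le b\le m$, let $e_{[a,b]}$ be the projection which acts on the factors $a,\dots,b$ and has range
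$$I^{\otimes(b-a+1)}\big(K\otimes\psi^{\otimes(b-a)}\otimes K\big)$$
there. These projections decrease as the interval grows. Regarding $e_{[1,m]}$ as a projection on $H_i\cong E^i_1\otimes H_i$, we get from (6.2)
$$\|\xi_0-e_{[1,m]}\xi_0\|\le1/i. \tag{6.3}$$

**The product.** Let $H=\bigotimes_i(H_i,\xi_0^i)$. Since $\sum N_i\theta_i<\infty$, the product states $\omega_{>n}=\bigotimes_{i>n}\omega_i$ are normal, and their distance from the corresponding reference vector states tends to $0$. Hence the functionals $\rho=\rho_n\otimes\omega_{>n}$, with $\rho_n$ normal on the first $n$ factors, are dense in $\mathcal B(H)_*$.

For such $\rho$, the functional $\rho\circ(\beta^1_t\otimes\dots\otimes\beta^{n'}_t\otimes\mathrm{id})$ does not depend on $n'\ge n$. So the preduals of these finite products converge strongly, uniformly in $t$, to a strongly continuous semigroup. Its adjoint $\alpha_t$ is normal and unital, and it agrees with $\beta_t^1\otimes\dots\otimes\beta_t^n$ on the first $n$ factors. By normality it is multiplicative, so $\alpha$ is an $E_0$-semigroup.

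The same construction with the $i$th factor omitted shows that $\beta^i$ is a tensor factor of $\alpha$. Thus $E^i$ is a tensor factor of the product system $E$ of $\alpha$, and the projections $e^i_{[a,b]}$ act on $E_1$. By (6.3), $e^i_{[1,m_i]}\to\mathbf 1$ strongly on $H$. These projections act on $E_1\subseteq\mathcal B(H)$ by left multiplication, so they also tend strongly to $\mathbf 1$ on $E_1$.

**The eigenvalues.** Suppose that $(\lambda_j)$ occurs for $\alpha$. Let $(H,W)$ be the unitary module of the perturbation, and let $\Psi\in H\otimes H$ be a unit vector inducing the absorbing state on the second factor. Put
$$y=(\mathbf 1\otimes W_1)\Psi\in H\otimes E_1\otimes H.$$
By invariance, $y$ has Schmidt coefficients $\lambda_j^{1/2}$ relative to each decomposition $(H\otimes E_s)\otimes(E_{1-s}\otimes H)$.

All error terms below refer to $i\to\infty$. We have $e_{[1,m]}y=y+o(1)$. Successive differences of a monotone sequence of projections are orthogonal. So there is an $l$ with $1\le l<m$ and
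$$\|(e_{[1,l]}-e_{[1,l+1]})y\|^2+\|(e_{[l+1,m]}-e_{[l,m]})y\|^2\le\frac2{m-1}=o(\theta). \tag{6.4}$$

Take $s=l/m$, and write the resulting decomposition as $X\otimes Y$. The range of $e_{[l,l]}$ in $X$ has the form $X_0\otimes K$, and that of $e_{[l+1,l+1]}$ in $Y$ has the form $K\otimes Y_0$. The two displayed copies of $K$ are those adjacent to the cut. With $\psi$ placed in these two copies, we can write
$$e_{[1,m]}y=\psi\otimes z,\qquad e_{[1,l+1]}y=\psi\otimes z',\qquad e_{[l,m]}y=\psi\otimes z'',$$
where $z,z',z''\in X_0\otimes Y_0$ differ by $o(1)$.

Let $d\,u\otimes v$ be a leading term of the Schmidt decomposition of $z$, with $u,v$ unit vectors. Since $\psi\otimes z=y+o(1)$, we have $\nu_0^{1/2}d=\lambda_1^{1/2}+o(1)$. The projection $e_{[1,l]}$ acts on $X_0\otimes K$ through $X_0$ alone, and it fixes $\psi\otimes z$. So it fixes $u\otimes K$. Similarly $e_{[l+1,m]}$ fixes $K\otimes v$.

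Let $\xi\in K$ be a unit vector orthogonal to $\xi_0$, and let $\bar\xi$ be its coordinatewise conjugate. Then $(\xi^*\otimes\mathbf 1)\psi=(\theta\nu_0)^{1/2}\bar\xi$. Using (6.4), we obtain, uniformly in $\xi$,
$$
\begin{aligned}
((u\otimes\xi)^*\otimes\mathbf 1)y&=((u\otimes\xi)^*\otimes\mathbf 1)e_{[1,l]}y\\
&=(\theta\nu_0)^{1/2}\,\bar\xi\otimes(u^*\otimes\mathbf 1)z'+o(\theta^{1/2})\\
&=(\theta\lambda_1)^{1/2}\,\bar\xi\otimes v+o(\theta^{1/2}).
\end{aligned}
$$
In the same way, using $z''$,
$$(\mathbf 1\otimes(\bar\xi\otimes v)^*)y=(\theta\lambda_1)^{1/2}\,u\otimes\xi+o(\theta^{1/2}).$$

Regard $y$ as a Hilbert–Schmidt operator $T:\overline Y\to X$. The two estimates show that the self-adjoint operator
$$\begin{pmatrix}0&T\\T^*&0\end{pmatrix}-(\theta\lambda_1)^{1/2}\mathbf 1$$
has norm $o(\theta^{1/2})$ on the $N$-dimensional space of vectors $(u\otimes\xi)\oplus\overline{(\bar\xi\otimes v)}$, $\xi\perp\xi_0$. By the spectral theorem, at least $N$ of the singular values $\lambda_j^{1/2}$ of $T$ lie within $o(\theta^{1/2})$ of $(\theta\lambda_1)^{1/2}$. ∎

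## 7. Applications

*Proof of Theorem A.* Part (1) follows from Corollary 2.4 and Theorem 3.1.

In (2), sufficiency is Theorem 4.1. For necessity, apply Theorem 5.5 to an infinite list with $\lambda_j\le\delta_j$ for all $j\ge2$.

For (3), note that a module over a subsystem of $E$ is also a module over $E$. A normalized unit defines an isometric module on $\mathbb C$, so $(1,0,\dots)$ occurs when $\alpha$ is spatial. If the index is also positive, then $E$ contains the product system of the CAR/CCR flow of index $1$. Every list occurs for that flow, by [1, Theorem A] and Theorem 4.1. Hence every list occurs for $\alpha$, by Proposition 1.4. The converse implications follow from Theorem 5.5, whose decay hypothesis is satisfied by all finite lists and by some infinite ones. ∎

*Proof of Theorem B.* Part (1) follows from Proposition 5.3 and Lemma 5.2, noting that $f_{11}\ne0$ because $\|f_{11}(t)\|\to1$ as $t\to0$.

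The semigroups of Theorem 6.1 admit no finite list, so they are of type III by Theorem A(3). Since $j\mu_j\to0$, we can choose $N_i\uparrow\infty$ with $N_i\mu_{N_i}\le4^{-i}$. Put $\theta_i=2^{-i}/N_i$. Any list which occurs for the resulting semigroup is infinite, and for large $i$ it satisfies
$$\lambda_{N_i}\ge\theta_i\lambda_1/2\ge2^{i-1}\lambda_1\mu_{N_i}.$$
This proves (2).

For (3), take $N_i=1$ and $\theta_i=2^{-i}$. Any list which occurs then has a term in $[\tfrac34,\tfrac54]\cdot2^{-i}\lambda_1$ for every large $i$. So its successive ratios are bounded away from $0$. ∎

Finally, we remove the finiteness hypothesis from [3, Theorem A], as conjectured there. The terminology is that of [3].

**Corollary 7.1.** *Let $1\le n\le\infty$, and let $\Lambda_-,\Lambda_+$ be arbitrary lists. There is an interaction with these lists as the lists of its past and future states, and with past and future semigroups cocycle conjugate to the CAR/CCR flow of index $n$.*

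*Proof.* Theorem A gives two pure cocycle perturbations of that flow having normal invariant states with lists $\Lambda_-$ and $\Lambda_+$. By [3, §1, Corollary 2], any two pure semigroups cocycle conjugate to the same CAR/CCR flow are, up to conjugacy, the past and future of a history. A history whose past and future have normal invariant states is by definition an interaction. ∎

## References

1. W. Arveson, *Pure $E_0$-semigroups and absorbing states*, Comm. Math. Phys. 187 (1997); arXiv:funct-an/9705004.
2. W. Arveson, *On the index and dilations of completely positive semigroups*, Internat. J. Math. 10 (1999).
3. W. Arveson, *Interactions in noncommutative dynamics*, Comm. Math. Phys. 211 (2000); arXiv:math/9910167.
4. W. Arveson, *Noncommutative Dynamics and $E$-Semigroups*, Springer, 2003.
5. B. V. R. Bhat, *An index theory for quantum dynamical semigroups*, Trans. Amer. Math. Soc. 348 (1996).
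6. B. V. R. Bhat and M. Skeide, *Tensor product systems of Hilbert modules and dilations of completely positive semigroups*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000).
7. D. E. Evans and R. Høegh-Krohn, *Spectral properties of positive maps on $C^*$-algebras*, J. London Math. Soc. 17 (1978).
8. F. Fagnola and V. Umanità, *Generators of KMS symmetric Markov semigroups on $\mathcal B(\mathsf h)$. Symmetry and quantum detailed balance*, Comm. Math. Phys. 298 (2010); arXiv:0908.0967.
9. M. Fannes, B. Nachtergaele and R. F. Werner, *Finitely correlated states on quantum spin chains*, Comm. Math. Phys. 144 (1992).
10. R. Floricel, *Factorizing random sets and type III Arveson systems*, arXiv:2603.07838.
11. V. Liebscher, *Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces*, Mem. Amer. Math. Soc. 199 (2009).
12. R. T. Powers, *New examples of continuous spatial semigroups of $*$-endomorphisms of $\mathcal B(H)$*, Internat. J. Math. 10 (1999).
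13. M. Skeide, *Constructing proper Markov semigroups for Arveson systems*, arXiv:1006.2211.
14. W. Arveson, *The heat flow of the CCR algebra*, arXiv:math/0005250.
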